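\documentclass[11pt,leqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rn}{\mathbb{R}^N}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Ground States of Nonlocal-Interaction Energies]{Ground States of Nonlocal-Interaction Energies: Sharp Bounds and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study when a nonlocal-interaction energy has a ground state among probability measures. If the infimum of the energy lies below the lower limit of the potential at infinity, we bound the diameter of every ground state by the inverse cube root of the binding energy. This exponent is optimal. For potentials vanishing at infinity, we show that ground states exist exactly when a weak form of superstability fails. No criterion of lower logical complexity is possible: in every dimension, for radial piecewise linear potentials of finite range, existence of a ground state is $\Sigma^0_2$-complete and $H$-stability is undecidable. With no condition at infinity, the potentials that have a ground state do not form a Borel set.
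\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the ground states, that is, the global minimizers over $\Prob(\rn)$, of
\begin{equation}\label{energy}
E(\mu):=\int_{\rn}\!\int_{\rn}w(x-y)\,d\mu(x)d\mu(y).
\end{equation}
This is the mean-field energy of particles interacting through a pair potential $w$. Whether it has a ground state distinguishes systems that condense into a clump from systems that spread out as the number of particles grows.

Simione, Slep\v{c}ev and Topaloglu \cite{SST} considered radial, lower-semicontinuous, locally integrable potentials. They proved that a ground state exists if $w\to\infty$ at infinity. If $w\to0$, they proved that one exists if and only if

\medskip
({\bf HE})\quad $E(\mu)\leq0$ for some $\mu\in\Prob(\rn)$.
\medskip

\noindent They observed that, for potentials finite at the origin, ({\bf HE}) is nearly the negation of $H$-stability in the sense of Ruelle \cite{Ruelle}. They left open the characterization of the potentials satisfying ({\bf HE}), and the relation to stability when $w$ is singular.

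Independently, Ca\~nizo, Carrillo and Patacchini \cite{CCP} proved existence and compact support when the inequality in ({\bf HE}) is strict, without radial symmetry. For potentials that increase at large distances they also bounded the diameter of ground states. Shu \cite{Shu} removed this monotonicity assumption. Carazzato, Pratelli and Topaloglu \cite{CPT} obtained existence, compact support and convergence of particle approximations when $\liminf_{|x|\to\infty}w\geq0$ and $\inf E<0$. The critical case $\inf E=0$ is not covered by these works, and the particle results of \cite{CP} exclude it when the infimum is attained. As for stability, Baumgartner \cite{Bau} showed in dimension one, with a sketch in dimension two, that a stable potential need not be the sum of a nonnegative and a positive definite function.

\subsection{Outline}
Let $I=\inf E$ and $\ell=\liminf_{|x|\to\infty}w(x)$. In Section \ref{sec:ex} we assume neither radial symmetry, nor local integrability, nor a limit at infinity.

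If $I<\ell$, Theorem \ref{thm:diam} gives ground states of diameter at most $17r\theta^{-1/3}$, where $r$ is the range of the attraction and $\theta$ is the normalized binding energy. The method of \cite{CCP}, which counts disjoint balls of mass at least $\theta$, leads to the power $\theta^{-1}$. Our power is optimal in every dimension (Proposition \ref{prop:sharp}). Theorem \ref{thm:crit} treats the whole range $I\leq\ell<\infty$, critical case included. It identifies the condition on particle configurations that is exactly complementary to ({\bf HE}). Theorem \ref{thm:borel} shows that no Borel criterion can cover the remaining range $I>\ell$.

Our main result is Theorem \ref{thm:main}. It shows that the criterion of Theorem \ref{thm:crit}, which has the form ``there is $k$ such that for all $n$ a decidable condition holds'', is optimal already for radial, piecewise linear, compactly supported potentials. No algorithm decides ({\bf HE}), even with an oracle for the halting problem. Moreover, neither ({\bf HE}) nor its negation can always be certified by a finite, mechanically checkable test. In this precise sense the characterization problem of \cite{SST} has no effective solution. We also find finite-range potentials all of whose ground states have unbounded support, and singular potentials with positive energy that are not stable.

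Undecidability is familiar for lattice models with many species, where it comes from tilings \cite{Berger,WN}. Here there is a single species, the masses and positions are continuous, and the energy sees only Euclidean distances. Section \ref{sec:lat} shows that such energies nevertheless reproduce every one-dimensional lattice energy. Section \ref{sec:stab} builds lattice energies from counter machines.

The potentials we construct have many wells. We make no undecidability claim for potentials with a single well.

\section{Hypotheses and Preliminaries}

Throughout we assume:
\begin{itemize}
\item[({\bf H1})] $w:\rn\to(-\infty,\infty]$ is even, lower-semicontinuous and bounded from below.
\item[({\bf H2})] $I=\inf_{\Prob(\rn)}E$ is finite.
\end{itemize}
We use \eqref{energy} for all finite nonnegative measures, and fix $C\geq0$ with $w\geq-C$.

The energy is weakly lower-semicontinuous on $\Prob(\rn)$ \cite{CCP,SST}, so it attains its minimum $I_L$ on $\Prob(\overline B_L)$. Truncating measures of finite energy shows that $I_L\downarrow I$ as $L\to\infty$. If $w\to0$ at infinity then $I\leq0$. Indeed, the average of $n$ widely separated translates of a compactly supported $\mu$ has energy close to $E(\mu)/n$.

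We need the standard second-order condition. Its last assertion appears in \cite{CFP}, and in discrete form underlies \cite{MS}.

\begin{lemma}\label{lem:second}
Let $F\subset\rn$ be closed, and let $\mu$ minimize $E$ on $\Prob(F)$, with $J=E(\mu)<\infty$. For every bounded Borel function $\phi$,
\begin{equation}\label{second}
\iint\big(w(x-y)-J\big)\big(\phi(x)-\phi(y)\big)^2\,d\mu(x)d\mu(y)\leq0 .
\end{equation}
If $w$ is continuous, then $w(x-y)\leq w(0)$ for all $x,y\in\supp\mu$.
\end{lemma}

\begin{proof}
The function $u(x,y)=w(x-y)-J$ is $\mu\times\mu$-integrable. For small $|t|$ the measure $(1+t\phi)\mu$ is a positive multiple of an element of $\Prob(F)$. Hence $\iint u\,(1+t\phi(x))(1+t\phi(y))\,d\mu d\mu\geq0$, with equality at $t=0$. It follows that
\[
\iint u\,(\phi(x)+\phi(y))\,d\mu d\mu=0,\qquad \iint u\,\phi(x)\phi(y)\,d\mu d\mu\geq0 .
\]
The first relation for $\phi^2$ and the second for $\phi$ give \eqref{second}. For the last assertion, use the second relation with $\phi=\chi_B/\mu(B)-\chi_{B'}/\mu(B')$, where $B,B'$ are balls shrinking to $x$ and $y$.
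\end{proof}

For a configuration $X=(x_1,\dots,x_n)$, with repetitions allowed, let
\[
H(X)=\sum_{i\neq j}w(x_i-x_j),\qquad |X|=n .
\]
The potential is \emph{stable} if $H(X)\geq-B|X|$ for some $B$ and all configurations of distinct points. For bounded continuous radial $w$, stability is equivalent to $I\geq0$ \cite[Proposition 4.1]{SST}. We call $w$ \emph{weakly superstable} if

\medskip
({\bf WS})\quad for every $\eps>0$ there are $c>0$ and $n_0$ such that $H(X)\geq c|X|^2$ whenever $|X|\geq n_0$ and some closed unit ball contains at least $\eps|X|$ points of $X$.
\medskip

Part (a) of the next lemma is the usual lower bound for particle approximations; compare \cite{CPT}.

\begin{lemma}\label{lem:part}
\begin{itemize}
\item[(a)] Suppose $n_j\to\infty$, the measures $\nu_j=n_j^{-1}\sum_{x\in X_j}\delta_x$ converge vaguely to a finite measure $\nu$, and $\nu_j(\rn)\to\nu(\rn)$. Then $\liminf n_j^{-2}H(X_j)\geq E(\nu)$.
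\item[(b)] If $\ell\geq0$ and $I\geq0$, then $\inf_{|X|\leq n}H(X)\geq-o(n^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $\phi\in C_c(\R^{2N})$ and $0\leq\phi(x,y)\leq w(x-y)+C$, then
\[
n_j^{-2}H(X_j)\geq\iint\phi\,d\nu_jd\nu_j-C\nu_j(\rn)^2-n_j^{-1}\nu_j(\rn)\max\phi .
\]
Let $j\to\infty$ and take the supremum over $\phi$.

(b) Given $\delta>0$, choose $r$ with $w\geq-\delta$ outside $B_r$, and let $L=Nr/\delta$. By (a) and compactness there is $n_0$ such that $H(Y)\geq-\delta|Y|^2$ for all $Y$ lying in a cube of side $L$ with $|Y|\geq n_0$. Thus $H(Y)\geq-\delta|Y|^2-Cn_0|Y|$ for every $Y$ in such a cube.

A randomly shifted grid of these cubes separates two points at distance less than $r$ with probability at most $\delta$. So for $|X|\leq n$ some grid separates at most $\delta n^2$ ordered pairs of this kind. Summing over the cubes gives $H(X)\geq-(C+2)\delta n^2-Cn_0n$.
\end{proof}

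\section{Existence of Minimizers}\label{sec:ex}

The first theorem applies whenever $I<\ell$, in particular when $w\to\infty$.

\begin{theorem}\label{thm:diam}
Suppose that $w(x)\geq A$ for $|x|\geq r$, where $r>0$ and $I<A<\infty$. Let
\[
\theta=\frac{A-I}{A-\inf w}\in(0,1].
\]
Then $E$ has a ground state, and every ground state $\mu$ satisfies
\[
\diam\supp\mu\leq17\,r\,\theta^{-1/3}.
\]
\end{theorem}

\begin{proof}
Let $\mu$ be a minimizer on $\Prob(F)$, for a closed set $F$, with energy $J<A$. Put $\vartheta=(A-J)/(A-\inf w)$. Since $w-J\geq(A-J)-(A-\inf w)\chi_{B_r}$, inequality \eqref{second} gives
\begin{equation}\label{poinc}
\vartheta\iint(\phi(x)-\phi(y))^2\,d\mu d\mu\leq\iint_{|x-y|<r}(\phi(x)-\phi(y))^2\,d\mu d\mu .
\end{equation}
Fix a unit vector $e$. Let $p_i$ be the mass of the slab $\{ir\leq x\cdot e<(i+1)r\}$, and let $S_a=\sum_{i\geq a}p_i$. Choose $a_0$ so that $\sum_{i\leq a_0}p_i\geq\frac12$ and $S_{a_0}\geq\frac12$.

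For $a\geq a_0$ and $k\geq1$, take $\phi$ constant on each slab, equal to $0$ for $i\leq a$ and to $1$ for $i\geq a+k$, with increments $h_a,\dots,h_{a+k-1}\geq0$. Points at distance less than $r$ lie in equal or adjacent slabs. So \eqref{poinc} yields
\[
\vartheta S_{a+k}\leq2\sum_{i=a}^{a+k-1}p_ip_{i+1}h_i^2 .
\]
The minimum of the sum subject to $\sum h_i=1$ is $(\sum1/(p_ip_{i+1}))^{-1}$, read as $0$ if some $p_ip_{i+1}$ vanishes. By the power mean inequality this is at most $k^{-3}(\sum\sqrt{p_ip_{i+1}})^2\leq k^{-3}S_a^2$. Hence
\begin{equation}\label{stamp}
\vartheta k^3S_{a+k}\leq2S_a^2 .
\end{equation}
For $k=1$ we also get $\vartheta S_{a+1}\leq2p_ap_{a+1}\leq2S_aS_{a+1}$. Thus $S_{a+1}>0$ implies $S_a\geq\vartheta/2$.

We now iterate in the manner of Stampacchia \cite{Sta}. As long as $S_{a_j+1}>0$, set
\[
a_{j+1}=a_j+\big\lceil(16S_{a_j}/\vartheta)^{1/3}\big\rceil .
\]
By \eqref{stamp}, $S_{a_{j+1}}\leq S_{a_j}/8$. So $S_{a_j}\leq8^{-j}$, and the process stops. The cube root is at least $2$, whence $a_{j+1}-a_j\leq\frac32(16/\vartheta)^{1/3}2^{-j}$. Therefore $p_i=0$ for $i>a_0+3(16/\vartheta)^{1/3}$.

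The same argument applies to the left of $a_0$. So the support has width at most $(6(16/\vartheta)^{1/3}+1)r\leq17r\vartheta^{-1/3}$ in the direction $e$. As $e$ is arbitrary, this bounds its diameter.

Taking $F=\rn$ proves the estimate. Taking $F=\overline B_L$ with $L\to\infty$ gives a minimizing sequence with uniformly bounded diameters. After translation, a subsequence converges weakly to a ground state.
\end{proof}

\begin{proposition}\label{prop:sharp}
In every dimension there are continuous potentials with $A=0$, $r=3$ and arbitrarily small $\theta$, all of whose ground states have diameter at least $c\,\theta^{-1/3}$. Here $c>0$ is an absolute constant.
\end{proposition}

\begin{proof}
Let $g(t)=(1-|t|)_+$, and for small $\delta>0$ let
\[
w_\delta(t)=\int\big(g'(s)g'(s+t)-\delta g(s)g(s+t)\big)\,ds .
\]
Then $w_\delta$ vanishes outside $[-2,2]$, and $-3\leq\inf w_\delta\leq w_\delta(1)\leq-1$. On $\R$ its energy is $\|f'\|_2^2-\delta\|f\|_2^2$, where $f=g*\mu$. So $I\geq-\delta$.

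Test with a smooth density dilated by a factor $s=M\delta^{-1/2}$. We have $\|f'\|_2^2=O(s^{-3})$, while $\|f\|_2^2$ is of order $s^{-1}$. For a large fixed $M$ this gives $I\leq-c_1\delta^{3/2}$. Hence $c_1\delta^{3/2}/3\leq\theta\leq\delta$.

If a measure of negative energy is supported in an interval of length $L$, Wirtinger's inequality gives $\pi^2/(L+2)^2<\delta$. Thus $L\geq\delta^{-1/2}\geq c\,\theta^{-1/3}$.

In $\rn$ take $w(x_1,x')=w_\delta(x_1)+|x'|^2$, and project measures onto the $x_1$-axis.
\end{proof}

The next theorem includes the critical case. After addition of a constant, it applies to every potential with a finite limit at infinity.

\begin{theorem}\label{thm:crit}
Suppose that $\ell=0$ and $I\leq0$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ has a ground state.
\item[(ii)] Condition {\rm({\bf HE})} holds.
\item[(iii)] There is $k\in\N$ such that for every $n\geq k$ some configuration $X$ of $n$ points has at least $n/k$ points in $\overline B_1$ and $H(X)\leq1$.
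\item[(iv)] Condition {\rm({\bf WS})} fails.
\end{itemize}
\end{theorem}

\begin{proof}
If $I<0$, both (i) and (ii) hold by Theorem \ref{thm:diam}. If $I=0$, they say the same thing. Clearly (iii) implies (iv).

Assume (ii). Translate the measure $\mu$ in ({\bf HE}) so that $p=\mu(\overline B_1)>0$, and sample $n$ independent points from it. The expectation of $H$ is at most $0$, and $H\geq-Cn^2$. By Hoeffding's inequality, the event $G$ that at least $pn/2$ points lie in $\overline B_1$ has probability at least $1-e^{-p^2n/2}$. So the expectation of $H\chi_G$ is at most $Cn^2e^{-p^2n/2}$. For all large $n$, some configuration in $G$ therefore has $H\leq1$. This is (iii).

Finally assume (iv), and suppose that (ii) fails, so that $E$ is positive on all nonzero finite measures. There are $\eps>0$ and configurations $X_j$ of $n_j\to\infty$ points, with at least $\eps n_j$ points in $\overline B_1$ and $\limsup n_j^{-2}H(X_j)\leq0$. Along a subsequence the empirical measures $\nu_j$ converge vaguely to a measure $\nu$ of mass at least $\eps$.

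Choose $R_j\to\infty$ so slowly that $\nu_j(B_{R_j})$ and $\nu_j(B_{2R_j})$ both tend to $\nu(\rn)$. Split $X_j$ into the part $Y_j$ in $B_{R_j}$ and the rest $Z_j$. Only $o(n_j)$ points of $Z_j$ lie in $B_{2R_j}$, and $\ell=0$. So the interaction between $Y_j$ and $Z_j$ is at least $-o(n_j^2)$. Applying Lemma \ref{lem:part}(a) to $Y_j$ and Lemma \ref{lem:part}(b) to $Z_j$ gives $\liminf n_j^{-2}H(X_j)\geq E(\nu)>0$, a contradiction.
\end{proof}

One would like a criterion for all potentials, for instance a comparison of $I$ with an ``energy at infinity''. The following result excludes every criterion built from the values of $w$ by countably many limits, suprema, infima and comparisons.

\begin{theorem}\label{thm:borel}
Consider the even $4$-Lipschitz functions $w:\rn\to[-3,3]$, with the topology of locally uniform convergence. Those for which $E$ has a ground state do not form a Borel set.
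\end{theorem}

\begin{proof}
We work on $\R$. In $\rn$ one adds $\min\{|x'|,1\}$ to the potential constructed below and projects onto the $x_1$-axis.

A tree is a set of finite sequences of natural numbers that is closed under taking initial segments. The set of trees with an infinite branch is not Borel \cite[Theorem 27.1]{Kechris}. This remains true among trees containing sequences of every length. To see this, prefix $0$ to all sequences of a given tree, and adjoin all sequences $(n,\dots,n)$ of length at most $n$, for $n\geq1$.

Assign distinct numbers $b_v\in\{10,10^2,\dots\}$ to the finite sequences $v$. Let $p_i=\sqrt3\,2^{-i}$, so that $\sum_{i\geq1}p_i^2=1$. Given a tree $T$ containing sequences of every length, define an even function $w_T$, linear between consecutive integers, as follows. Set $w_T(0)=1$. If $u$ is a proper initial segment of $v\in T$, set
\[
w_T(b_v-b_u)=\begin{cases}-p_{|v|}&\text{if $u$ is empty},\\0&\text{otherwise,}\end{cases}
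\]
where $|v|$ is the length of $v$. Set $w_T=2$ at all other integers. The map $T\mapsto w_T$ is continuous.

Let $\mu$ be a minimizer on a compact interval or on $\R$. By Lemma \ref{lem:second}, the difference of two distinct points of $\supp\mu$ is within distance $1$ of $b_u-b_v$, for a unique ordered pair of distinct comparable elements of $T$. Fix $x_0\in\supp\mu$, and let $(u(x),v(x))$ be the pair belonging to $x-x_0$.

For distinct $x,x'\neq x_0$, the number $b_{u(x)}-b_{v(x)}-b_{u(x')}+b_{v(x')}$ is within $3$ of some $b_u-b_v\neq0$, and so equals it. By uniqueness of decimal expansions, the two pairs agree in exactly one coordinate. Consequently all $u(x)$ agree or all $v(x)$ agree. After a reflection we may assume that all $v(x)$ equal one node, which we call $u(x_0)$.

Now $x-x'$ is within $1$ of $b_{u(x)}-b_{u(x')}$ for all $x,x'\in\supp\mu$. So the nodes $u(x)$ are distinct and pairwise comparable. Let $m_i$ be the mass of the point whose node has length $i$, or $0$ if there is none. Then
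\[
E(\mu)\geq m_0^2-2m_0\sum_{i\geq1}p_im_i+\sum_{i\geq1}m_i^2=\sum_{i\geq1}(m_i-p_im_0)^2 .
\]
Thus $I\geq0$, and a probability measure of zero energy produces an infinite branch.

Conversely, place masses $1,p_1,\dots,p_n$ at the points $b_v$ along a branch of length $n\leq\infty$. The energy is $\sum_{i>n}p_i^2$. Hence $I=0$, and $w_T$ has a ground state exactly when $T$ has an infinite branch.
\end{proof}

These potentials are radial when $N=1$. We do not know whether Theorem \ref{thm:borel} holds within the class of radial Lipschitz potentials when $N\geq2$.

\section{Lattice Energies and Radial Potentials}\label{sec:lat}

Let $\W$ be the set of continuous, compactly supported, piecewise linear functions $W:[0,\infty)\to\R$ with finitely many nodes, all with rational coordinates. Each $W\in\W$ has a finite description and defines a potential $w(x)=W(|x|)$. We use Tarski's theorem that the first-order theory of the real field is decidable \cite{Tarski}.

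We first construct a finite set of distances that forces large configurations onto a line. Generic distances are known to determine configurations in other settings \cite{BK}. Here a distance may occur many times, and the size threshold must depend only on $N$. Step 1 below follows the canonical Ramsey argument of \cite{ER}.

\begin{lemma}[Rigidity]\label{lem:rigid}
There is $K_0=K_0(N)\geq4$ with the following property. Given integers $R\geq1$ and $P>3R$, one can compute rational numbers $\eta\in(0,\frac18)$ and $a_i$, $i\in\Z$, whose gaps $a_{i+1}-a_i$ are $P$-periodic and lie in $(1,1+\frac1{4R})$, such that:
\begin{itemize}
\item[(a)] The \emph{wells} $[a_j-a_i-\eta,\,a_j-a_i+\eta]$, $0<j-i\leq R$, are disjoint for pairs $(i,j)$ that are not translates of each other by a multiple of $P$.
\item[(b)] If $X\subset\rn$ has at least $K_0$ points and all its nonzero distances lie in wells, then $X$ has a \emph{chart}. This is an injection $\iota:X\to\Z$ such that, for all $x,y\in X$,
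\[
|\iota(x)-\iota(y)|\leq R,\qquad \big|\,|x-y|-|a_{\iota(x)}-a_{\iota(y)}|\,\big|\leq\eta .
\]
\end{itemize}
Two charts of a set of at least three points differ by a constant multiple of $P$.
\end{lemma}

\begin{proof}
First take $a_0,\dots,a_{P-1}$ and $\tau=a_P-a_0$ algebraically independent over $\mathbb Q$, with gaps in the stated interval, and take $\eta=0$. Each nonzero distance $|x-y|$ in $X$ equals some $a_j-a_i$. It determines, and is determined by, the two-element set $e(x,y)=\{i,j\}\bmod P$.

A rational polynomial relation among the distances and the $a_i$ is an identity in $a_0,\dots,a_{P-1},\tau$. It therefore survives the substitution $\tau=0$, $a_s=b_s$ for arbitrary reals $b_s$, $s\in\Z/P\Z$. Under this substitution $|x-y|^2$ becomes $(b_s-b_t)^2$, where $e(x,y)=\{s,t\}$.

Call $Z\subset X$ \emph{straight} if there is $\sigma:Z\to\Z/P\Z$ with $e(x,y)=\{\sigma(x),\sigma(y)\}$ for all distinct $x,y\in Z$. Since $P>3R$, such a map lifts to a chart. In particular, straight sets are collinear.

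\emph{Step 1: a large set $X$ contains four points forming a straight set.} Order $X$ and the residues, and for $x<y$ write $e(x,y)=\{f(x,y),g(x,y)\}$ with $f<g$. Let $n=N+9$. By Ramsey's theorem, if $|X|\geq K_0(N)$ there are $n$ points, renamed $1,\dots,n$ in order, with the following property. The truth of each equation $h(i,j)=h'(k,l)$, where $h,h'\in\{f,g\}$, depends only on the relative order of $i,j,k,l$.

The matrix of squared distances of points in $\rn$ has rank at most $N+2$. Suppose that, on our $n$ points, no value of $f$ is a value of $g$. Put $b=1$ on the values of $f$ and $b=0$ elsewhere. The matrix then has zero diagonal and all other entries $1$, so its rank is $n$. This is impossible.

Hence $g(i,j)=f(k,l)$ for some indices, which we may take in $\{2,4,6,8\}$. If an index occurs only once in this equation, raising it by $1$ preserves the relative order, and so preserves the equation. By homogeneity, the function in which that index occurs does not depend on the corresponding argument.

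If the two pairs are disjoint, $f$ and $g$ are thus equal constants. If $i=k$ or $j=l$, we get $g(i,j)=f(i,j)$. Both conclusions contradict $f<g$. So $j=k$ or $i=l$. If $j=k$, then $g(i,j)=f(j,l)$ for all $i<j<l$. Calling this value $\sigma(j)$ shows that $\{2,\dots,n-1\}$ is straight. The case $i=l$ is symmetric.

\emph{Step 2: $X$ has a chart.} Let $Z=\{y_1,\dots,y_4\}$ be straight, with chart $\iota$ and residues $\sigma_1,\dots,\sigma_4$. Give the line through $Z$ the coordinate in which $y_i$ is at $a_{\iota(y_i)}$. Let $x\in X\setminus Z$ and $e_i=e(x,y_i)$. Put $\lambda_i=b_s-b_t$, where $e_i=\{s,t\}$.

The quantity $|x-y_i|^2-a_{\iota(y_i)}^2$ is an affine function of $a_{\iota(y_i)}$. After our substitution this gives, for distinct $i,j,k$,
\[
(b_{\sigma_j}-b_{\sigma_k})(\lambda_i^2-b_{\sigma_i}^2)+(b_{\sigma_k}-b_{\sigma_i})(\lambda_j^2-b_{\sigma_j}^2)+(b_{\sigma_i}-b_{\sigma_j})(\lambda_k^2-b_{\sigma_k}^2)=0 .
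\]
Hence $\lambda_i^2=\lambda_j^2$ on the hyperplane $b_{\sigma_i}=b_{\sigma_j}$. So one of $\lambda_i\pm\lambda_j$ is an integer multiple of $b_{\sigma_i}-b_{\sigma_j}$. Reducing the coefficients modulo $2$, we see that the symmetric difference $e_i\triangle e_j$ is empty or equals $\{\sigma_i,\sigma_j\}$.

Suppose $e_i=e_j$. For a third index $k$ we have $e_k\neq e_i$, because three collinear points are not equidistant from $x$. Then $\{\sigma_i,\sigma_k\}=e_i\triangle e_k=e_j\triangle e_k=\{\sigma_j,\sigma_k\}$, which is false.

It follows that the set $e_i\triangle\{\sigma_i\}$ does not depend on $i$. It has one or three elements. In the latter case it would contain all four $\sigma_i$, so it is a singleton. Thus $Z\cup\{x\}$ is straight, and $x$ lies on the line at a position $a_{\iota(x)}$. This defines an injection $\iota$ on all of $X$. Since all distances are less than $R+1$, it is a chart.

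\emph{Step 3: rational data.} For $\eta<\frac18$, the cardinality of a set $X$ as in (b) is bounded in terms of $N$ and $R$. Suppose (b) failed for a sequence $\eta\to0$. Translate the counterexamples, and pass to a subsequence along which they converge and each pair stays in a fixed well. The limit has a chart by Step 2. This is also a chart for the late members of the sequence, a contradiction.

So (a) and (b) hold for some $\eta>0$. They then hold with $\eta/2$ for all sufficiently close rational gaps. For given rational data, (a) and (b) are decidable by Tarski's theorem, so a search finds suitable data.

Finally, by (a) the distance $|x-y|$ determines $\{\iota(x),\iota(y)\}$ modulo $P$. With three points this determines each $\iota(x)$ modulo $P$. Since $P>2R$, the differences $\iota(x)-\iota(y)$ are determined as well.
\end{proof}

A \emph{lattice energy} is a functional
\[
Q(z)=\sum_{t\in\Z}q\big(z(t),z(t+1)\big)
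\]
on summable sequences $z:\Z\to[0,\infty)^d$, where $q$ is a quadratic form with rational coefficients. We write $Q\geq0$ if $Q$ is nonnegative on all such sequences.

\begin{theorem}\label{thm:embed}
Fix $N\geq1$. From a lattice energy $Q$ one can compute $W\in\W$ such that:
\begin{itemize}
\item[(i)] $I\geq0$ if and only if $Q\geq0$.
\item[(ii)] If $Q\geq0$, then $E$ has a ground state if and only if $Q(z)=0$ for some $z\neq0$. It has a compactly supported ground state if and only if such a $z$ can be taken finitely supported.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: weakening the couplings.} Number the coordinates of $z(t)$ by the integers $\alpha=td,\dots,td+d-1$. Write $Q(z)=\sum Q_{\alpha\beta}z_\alpha z_\beta$ with symmetric coefficients. Choose an integer $K\geq1+8K_0(1+\max|Q_{\alpha\beta}|)$.

Call $C_\alpha=\{\alpha K,\dots,\alpha K+K-1\}$ a \emph{cluster}. For $i\in C_\alpha$ and $j\in C_\beta$ set
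\[
G_{ij}=\begin{cases}1&i=j,\\ c_\alpha:=(Q_{\alpha\alpha}-1)/(K-1)&i\neq j,\ \alpha=\beta,\\ Q_{\alpha\beta}/K&\alpha\neq\beta .\end{cases}
\]
The matrix $G$ is invariant under the shift by $dK$. It vanishes for $|i-j|>\rho:=2dK$, and $|G_{ij}|\leq1/(8K_0)$ for $i\neq j$. If $m_i\geq0$ is summable and $z_\alpha=\sum_{i\in C_\alpha}m_i$, then
\begin{equation}\label{GQ}
\sum_{i,j}G_{ij}m_im_j=\frac{Q(z)}K+\sum_\alpha(1-c_\alpha)\Big(\sum_{i\in C_\alpha}m_i^2-\frac{z_\alpha^2}K\Big).
\end{equation}
Each term of the last sum is nonnegative. If at most $K_0$ of the masses in $C_\alpha$ are nonzero, that term is at least $\frac34\sum_{i\in C_\alpha}m_i^2$, by the Cauchy--Schwarz inequality.

\emph{Step 2: the potential.} Apply Lemma \ref{lem:rigid} with $R=20\rho$ and with $P>3R$ a multiple of $dK$. Let $W$ interpolate linearly between the following values:
\begin{itemize}
\item $W(0)=1$, and $W(r)=0$ for $r\geq R+1$;
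\item $W(a_j-a_i)=G_{ij}$ for $0<j-i\leq R$;
\item $W=2$ at $\eta$, at $R+\frac12$, and at the endpoints of all wells.
\end{itemize}
Put $\rho'=\rho+\frac12$. The well of $(i,j)$ lies within distance $\frac38$ of $j-i$. So it lies below $\rho'$ if $j-i\leq\rho$, and above $\rho'$ otherwise. Thus $W\geq0$ on $(\rho',\infty)$. Also $W\geq-1/(8K_0)$ everywhere, and $W>W(0)$ on $(0,R+\frac12]$ outside the wells.

Given $z$, put mass $z_\alpha/K$ at the point $(a_i,0,\dots,0)$ for each $i\in C_\alpha$. By \eqref{GQ} this measure has energy $Q(z)/K$. This proves ``only if'' in (i). Once (i) is known, it also proves ``if'' in (ii).

\emph{Step 3: the structure of minimizers.} Let $\mu$ be a minimizer on a closed ball or on $\rn$, and let $X=\supp\mu$. By Lemma \ref{lem:second}, every distance in $X$ that belongs to $(0,R+\frac12]$ lies in a well. In particular $X$ is uniformly discrete, and $\mu=\sum_{x\in X}m_x\delta_x$ with $m_x>0$.

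Call two points of $X$ \emph{close} if their distance is at most $\rho'$. Call a point \emph{heavy} if at least $K_0$ points, counting itself, are close to it, and \emph{light} otherwise. Let $Y$ be the set of points close to some heavy point.

For $y\in Y$ the set $X\cap\overline B_{2\rho'}(y)$ has at least $K_0$ points. Hence $U_y=X\cap\overline B_{5\rho'}(y)$, whose diameter is at most $R$, has a chart $\iota_y$. If $y,y'\in Y$ are close, then $U_y\cap U_{y'}$ has at least $K_0$ points. The two charts therefore differ on it by a constant multiple of $P$.

For close $y,y'\in Y$ define $\Delta(y,y')=\iota_y(y')-\iota_y(y)$. This is antisymmetric, and $\Delta(y,y')\equiv\iota_{y'}(y')-\iota_y(y)\pmod P$. If $y'\in Y$ is close to both $y,y''\in Y$, then
\begin{equation}\label{add}
\Delta(y,y')+\Delta(y',y'')=\iota_y(y'')-\iota_y(y).
\end{equation}
So $y$ and $y''$ are close exactly when this sum has absolute value at most $\rho$. In that case the sum equals $\Delta(y,y'')$.

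Let $y^+$ be the point of $Y$ close to $y$ for which $\Delta(y,y^+)$ is positive and least, if there is one. The partial map $y\mapsto y^+$ is injective. Indeed, if two points had the same successor, then by \eqref{add} they would be close, and one of them would be a nearer successor for the other. Thus $Y$ splits into \emph{chains}, which are finite or infinite paths, or cycles. Induction with \eqref{add} shows that two distinct points of $Y$ are close exactly when one is reached from the other by steps $y\mapsto y^+$ whose lengths $\Delta(y,y^+)$ add up to at most $\rho$. The total length is then their value of $\Delta$.

Along a path, assign integers $i(y)\equiv\iota_y(y)\pmod P$ with $i(y^+)=i(y)+\Delta(y,y^+)$. The total length $L$ of a cycle is a positive multiple of $P$, and there we do the same with indices in $\Z/L\Z$. For distinct close points of a chain,
\begin{equation}\label{WG}
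W(|y-y'|)\geq G_{i(y)i(y')},
\end{equation}
with equality only if $|y-y'|$ is the center of its well. For all other pairs of distinct points of the chain, the entry of $G$ is zero.

\emph{Step 4: the lower bound.} For each chain $\Gamma$, add up the masses in each cluster to obtain a sequence $z^\Gamma\neq0$. For a path let $Q_\Gamma=Q(z^\Gamma)$. For a cycle $z^\Gamma$ is periodic, and we let $Q_\Gamma$ be the sum of $q$ over the $L/(dK)$ times that make up the cycle. Identity \eqref{GQ} holds in both cases. If $Q\geq0$ then $Q_\Gamma\geq0$ for cycles too, as one sees by truncating the periodic sequence after many periods.

We now sort the terms of $E(\mu)$. Pairs that are not close contribute a nonnegative amount.

For close pairs in $Y$, including the diagonal, we use \eqref{WG} and \eqref{GQ}. A cluster containing a light point has fewer than $K_0$ occupied sites, since all of them are close to that point. So these pairs contribute at least $K^{-1}\sum_\Gamma Q_\Gamma+\frac34\sum m_y^2$, the last sum being over light $y\in Y$.

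Each $x\in X\setminus Y$ is light and contributes $m_x^2$ on the diagonal.

Every remaining close pair has a point outside $Y$, so both its points are light. As an ordered pair it contributes at least $-(m_x^2+m_{x'}^2)/(16K_0)$. A light point has fewer than $K_0$ close neighbors, so these pairs contribute at least $-\frac18\sum_{x\ \rm light}m_x^2$ in total. Altogether,
\begin{equation}\label{lower}
E(\mu)\geq\frac1K\sum_\Gamma Q_\Gamma+\frac12\sum_{x\ \rm light}m_x^2 .
\end{equation}
If $Q\geq0$, this shows that the minimum on every ball is nonnegative, which completes (i). Since $W$ has compact support, in fact $I=0$.

Now let $Q\geq0$ and let $\mu$ be a ground state. Then $E(\mu)=0$. So there are no light points, every $Q_\Gamma$ vanishes, and all the nonnegative terms discarded above vanish.

Consider three consecutive points $y,y^+,y^{++}$ of a chain. Each of their three distances is the center of its well. For close pairs this follows from equality in \eqref{WG}. If $y$ and $y^{++}$ are not close, it follows from $W(|y-y^{++}|)=0$. By \eqref{add}, $y^+$ then lies on the segment between $y$ and $y^{++}$. Hence there are no cycles.

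Any chain therefore gives a summable $z\neq0$ with $Q(z)=0$. It is finitely supported if $\mu$ has compact support.
\end{proof}

\begin{remark}
The Horn matrix $M$ is a symmetric $5\times5$ integer matrix whose quadratic form is nonnegative on $[0,\infty)^5$, but which is not the sum of an entrywise nonnegative and a positive semidefinite matrix \cite{HN}. Apply Theorem \ref{thm:embed} to $Q(z)=\sum_tz(t)\cdot Mz(t)$. The resulting potential is stable. The uniform probability measures on the five clusters at time $0$ have mutual energies $M/K$. So in every dimension there is a stable radial potential that is not the sum of a nonnegative and a positive definite function. For $N\geq3$ this was left open in \cite{Bau}.
\end{remark}

\section{Stability and Condition {\bf(HE)}}\label{sec:stab}

We begin with singular potentials. For these, \cite{SST} and \cite{CP} raise the question whether nonnegativity of $E$ implies stability. In general it does not, so the use of ({\bf WS}) in Theorem \ref{thm:crit} matters also away from the critical ground states.

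\begin{proposition}
Let $0<s<N$ and $w(x)=|x|^{-s}\big(e^{-|x|}-2^{s-N}e^{-|x|/2}\big)$, with $w(0)=\infty$. Then $E>0$ on $\Prob(\rn)$, so there is no ground state. Yet $w$ is not stable.
\end{proposition}

\begin{proof}
We have $w=v-2^{-N}v(\cdot/2)$ with $v(x)=|x|^{-s}e^{-|x|}$. In particular $\int w=0$. The function $v$ is completely monotone in $|x|^2$, so it is a positive mixture of Gaussians $g$. Each $g-2^{-N}g(\cdot/2)$ has positive Fourier transform away from the origin. If $E(\mu)<\infty$, then $\mu$ also has finite energy for $v$, and Fubini's theorem gives $E(\mu)>0$.

Divide a cube $\Lambda$ into $n$ cubes of side $h$, and choose one uniform point in each, independently. The expectation of $H/n$ is
\[
\frac{h^{-N}}{|\Lambda|}\iint_{\Lambda\times\Lambda}w(x-y)\,dxdy-h^{-2N}\iint_{[0,h]^N\times[0,h]^N}w(x-y)\,dxdy .
\]
For fixed $h$, the first term tends to $h^{-N}\int w=0$ as $\Lambda$ grows. The second term, with its sign, tends to $-\infty$ as $h\to0$.
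\end{proof}

We turn to the complexity of ({\bf HE}). A set of finite objects is $\Pi^0_1$ if membership has the form ``for all $n$ a decidable condition holds''. It is $\Sigma^0_2$ if membership has the form ``there is $k$ such that for all $n$ a decidable condition holds''. It is \emph{complete} for its class if every set in the class reduces to it by a computable map.

The programs that never halt form a $\Pi^0_1$-complete set. The programs that print only finitely many symbols form a $\Sigma^0_2$-complete set. A $\Sigma^0_2$-complete set is undecidable even relative to the halting problem, and neither it nor its complement is computably enumerable. See \cite{Soare} for these facts.

\begin{theorem}\label{thm:main}
Fix any dimension $N\geq1$.
\begin{itemize}
\item[(i)] The set of $W\in\W$ for which $E$ has a ground state, equivalently satisfies {\rm({\bf HE})}, is $\Sigma^0_2$-complete.
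\item[(ii)] The set of stable $W\in\W$ is $\Pi^0_1$-complete.
\item[(iii)] There is $W\in\W$ for which $E$ has ground states, but none with compact support.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: upper bounds.} For given $W$, $k$ and $n$, the condition in Theorem \ref{thm:crit}(iii) is decidable by Tarski's theorem. So the set in (i) is $\Sigma^0_2$.

Empirical measures are weakly dense, and $E$ is weakly continuous for $W\in\W$. So $W$ is stable exactly when, for every $n$, all configurations of $n$ points satisfy $H(X)+nW(0)\geq0$. This is again decidable for each $n$, so the set in (ii) is $\Pi^0_1$.

\emph{Step 2: the energy of a machine.} We use counter machines, which can simulate arbitrary programs \cite{Minsky}. Their simulation by piecewise linear dynamics is a known source of undecidability \cite{BBKPT}.

A machine has finitely many states and $k$ counters with values in $\{0,1,2,\dots\}$. It starts in a state $q_0$ with all counters zero. Each state carries one instruction: increment a counter, test a counter, or halt. A test has two transitions. One is taken if the counter is zero, and the other decrements a positive counter. Let $(q_n,c_n)$ be the state and the counters after $n$ steps. Then $\|c_n\|_1\leq n$.

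Take the direct sum of copies of $\R\times\R^k$, one for each state. Write $(q;u,c)$ for the vector equal to $(u,c)$ in the copy $q$ and zero elsewhere. To each transition $j$, and to an extra \emph{start} transition, attach a nonnegative variable $z_j$ and two linear maps. For a transition from $q$ to $q'$ acting on counter $i$, with a factor $\lambda_j>0$ to be chosen, they are as follows.
\[
\begin{array}{llll}
\text{transition}&\text{variable }z_j&\text{input }B_jz_j&\text{output }A_jz_j\\ \hline
\text{start}&s&0&(q_0;s,0)\\
\text{increment}&(u,c)&(q;u,c)&\lambda_j(q';u,c+ue_i)\\
\text{decrement}&(u,c)&(q;u,c+ue_i)&\lambda_j(q';u,c)\\
\text{zero}&(u,c),\ c_i\text{ omitted (set to $0$)}&(q;u,c)&\lambda_j(q';u,c)\\
\text{halt}&(u,c)&(q;u,c)&0
\end{array}
\]
Define the lattice energy $Q_0(z)=\sum_t\eps(t)^2$, where $\eps(t)\geq0$ and
\[
\eps(t)^2=\Big|\sum_jB_jz_j(t+1)-\sum_jA_jz_j(t)\Big|^2+\sum_{j\neq j'}\|z_j(t)\|_1\|z_{j'}(t)\|_1 .
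\]
It vanishes exactly when at most one transition is active at each time, and each output is the next input.

For $u>0$, the vector $u(q_n;1,c_n)$ is an input of exactly one transition, namely the one the machine executes. Unless that transition halts, its output is $\lambda_ju(q_{n+1};1,c_{n+1})$. Let $u_n$ be the product of the factors of the first $n$ steps. The \emph{run sequence} is zero at negative times, has $s(0)=1$, and has input $u_n(q_n;1,c_n)$ at time $n+1$. If the machine halts, it is zero from then on. All its errors $\eps(t)$ vanish, and its norm at time $n+1$ is comparable to $u_n(1+\|c_n\|_1)$.

\emph{Step 3: proof of {\rm(i)} and {\rm(iii)}.} Suppose the machine has no halt instruction and all factors are $\frac12$ or $1$. We claim that $Q_0(z)=0$ for some summable $z\neq0$ if and only if
\begin{equation}\label{summ}
\sum_nu_n(1+\|c_n\|_1)<\infty ,
\end{equation}
and that such a $z$ is never finitely supported.

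If \eqref{summ} holds, take the run sequence. Conversely, let $Q_0(z)=0$ and $z(t_0)\neq0$. Suppose that $s(t)=0$ for all $t\leq t_0$. Then the $u$-component of the input is nonincreasing in $t$ up to $t_0$, and it tends to $0$ as $t\to-\infty$. So it vanishes for $t\leq t_0$. The counter components are then nonincreasing too, and vanish for the same reason. This contradicts $z(t_0)\neq0$. Hence $s(t_1)>0$ for some $t_1$. From $t_1$ on, $z$ is a positive multiple of the shifted run sequence, which proves the claim.

Given a program, construct a counter machine $M$ with no halt instruction that enters a marked state once for each symbol the program prints. Add a counter $D$, incremented after each step of $M$. Whenever $M$ enters the marked state, after incrementing $D$, call a subroutine that takes at least $2^D$ steps and restores all counters. For example, it may compute $2^D$ in an auxiliary counter and then clear it. Give the transitions of $M$ the factor $\frac12$, and all new transitions the factor $1$.

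During a call we have $u_n=2^{-D}$, so each call contributes at least $1$ to the sum in \eqref{summ}. If there are only finitely many calls, then eventually $u_n$ halves every two steps, and the sum converges. Thus \eqref{summ} holds exactly when the program prints finitely many symbols.

Since $Q_0\geq0$, Theorem \ref{thm:embed}(ii) gives the reduction that proves (i). A program that prints nothing gives (iii).

\emph{Step 4: proof of {\rm(ii)}.} Take an arbitrary machine and give all transitions the factor $4$. Let $J$ be the number of transitions, including the start, and set
\[
\kappa=\frac1{600J},\qquad Q(z)=Q_0(z)-\frac{\kappa^2}2\sum_ts(t)^2 .
\]
If the machine halts, the run sequence is finitely supported and makes $Q$ negative. Suppose that it does not halt. We will show that, for every summable $z$ and every $t$,
\begin{equation}\label{hardy}
\kappa^2s(t)^2\leq\sum_{n\geq0}4^{-n}\eps(t+n)^2 .
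\end{equation}
Summing over $t$ gives $\kappa^2\sum s(t)^2\leq\frac43Q_0$, so $Q\geq0$. Theorem \ref{thm:embed}(i) then proves (ii).

Suppose \eqref{hardy} fails. After a shift and a rescaling, $s(0)=1$ and $\eps(n)\leq\kappa2^n$ for all $n\geq0$. Let $j(n)$ be a transition maximizing $\|z_j(n)\|_1$, and let $\mathrm{in}(n)$ and $\mathrm{out}(n)$ be its input and output. Every other transition has $\|z_j(n)\|_1\leq\eps(n)$. Therefore $j(0)$ is the start, and
\[
\|\mathrm{in}(n+1)-\mathrm{out}(n)\|_\infty\leq5J\big(\eps(n)+\eps(n+1)\big)\leq4^n\gamma_n,\qquad\gamma_n:=\frac{2^{-n}}{40}.
\]
Note that $\sum_{n\geq0}\gamma_n=\frac1{20}$ and $\sum_{n\geq0}(1+n)\gamma_n=\frac1{10}$. We prove by induction that
\[
\mathrm{out}(n)=4^n(q_n;v_n,v_nc_n+\xi_n),\qquad|v_n-1|\leq\sum_{i<n}\gamma_i,\qquad\|\xi_n\|_\infty\leq\sum_{i<n}(1+i)\gamma_i .
\]
This holds for $n=0$. Assume it for $n$. An input is supported in a single state, and $v_n>\gamma_n$. Hence
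\[
\mathrm{in}(n+1)=4^n(q_n;v_{n+1},v_{n+1}c_n+\xi_{n+1}),
\]
where $|v_{n+1}-v_n|\leq\gamma_n$ and $\|\xi_{n+1}-\xi_n\|_\infty\leq(1+n)\gamma_n$. The required bounds follow. In particular $v_{n+1}\geq\frac{19}{20}$ and $\|\xi_{n+1}\|_\infty\leq\frac1{10}$.

Suppose $q_n$ tests counter $i$. If $(c_n)_i=0$, the $i$-th counter component of this input is smaller than its $u$-component, which excludes the decrement. If $(c_n)_i\geq1$, that component is positive, which excludes the zero transition. So in all cases $j(n+1)$ is the transition executed by the machine. Its output is $4^{n+1}(q_{n+1};v_{n+1},v_{n+1}c_{n+1}+\xi_{n+1})$, which completes the induction.

Thus $\mathrm{out}(n)$ is unbounded, contradicting the summability of $z$. This proves \eqref{hardy} and the theorem.
\end{proof}

\end{document}
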